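\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\g}{\mathfrak{g}}
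\newcommand{\s}{\mathfrak{s}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Relations among the $\mathrm{A}_{r-1}$ Rogers--Ramanujan functions]
{The relations among the $\mathrm{A}_{r-1}$ Rogers--Ramanujan functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A15, 11P84, 12H10, 33D15, 39A13}

\begin{abstract}
We determine all algebraic and differential relations among the two-variable
generating functions for cylindric partitions of coprime rank $r\geq 2$ and
level $d\geq 2$. Every such relation follows from cyclic symmetry, level-rank
duality and the Corteel--Welsh equations. Each generating function satisfies
a minimal $q$-difference equation of order
$N=\binom{r-1}{m}\binom{d-1}{m}$, where $m=\lfloor rd/(r+d)\rfloor$, with
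Galois group $\GL_N$. We further show that, outside the classical
Rogers--Ramanujan case $\{r,d\}=\{2,3\}$, these functions are transcendental
over the field generated by all basic hypergeometric series with argument
$\alpha z^k$ and parameters independent of $z$.

\smallskip
\noindent\textbf{Keywords:} algebraic independence, cylindric partitions,
$q$-difference Galois theory, Rogers--Ramanujan identities.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities \cite{RR19}
\[
\sum_{n\geq 0}\frac{q^{n^2}}{(q)_n}=\frac{1}{(q,q^4;q^5)_{\infty}}
\quad\text{and}\quad
\sum_{n\geq 0}\frac{q^{n^2+n}}{(q)_n}=\frac{1}{(q^2,q^3;q^5)_{\infty}}
\]
evaluate the function $R(z):=\sum_{n\geq0}z^nq^{n^2}/(q)_n$ at $z=1$ and
$z=q$. Here $(a)_n=(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$ and
$(a,b;q)_n:=(a;q)_n(b;q)_n$. Much of the classical theory rests on two
properties of $R$. It is a single basic hypergeometric series, and it solves
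the second-order equation
\begin{equation}\label{Eq_R}
R(z)=R(zq)+zqR(zq^2).
\end{equation}

Andrews \cite{Andrews74} extended the identities to all odd moduli, and
Andrews, Schilling and Warnaar \cite{ASW99} found the first analogues for
$\mathrm{A}_2$. In both cases single sums give way to multiple sums. A common
setting for these results is provided by the cylindric partitions of Gessel
and Krattenthaler \cite{GK97}. For a profile $c=(c_0,\dots,c_{r-1})$ of rank
$r$ and level $d=c_0+\dots+c_{r-1}$, let
\[
\GK_c(z,q):=\sum_{\pi}z^{\max(\pi)}q^{\abs{\pi}},
\]
summed over the cylindric partitions of profile $c$, see
Section~\ref{Sec_Cyl}. By work of Borodin \cite{Borodin07} and of Foda and
Welsh \cite{FW16}, $(q)_{\infty}\GK_c(1,q)$ is the product side of an
$\mathrm{A}_{r-1}$ Rogers--Ramanujan identity of modulus $r+d$. Since
$(zq)_{\infty}\GK_{(2,1)}(z,q)=R(z)$, we regard the $\GK_c(z,q)$ as the
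$\mathrm{A}_{r-1}$ Rogers--Ramanujan functions.

The analogue of \eqref{Eq_R} is a system of functional equations due to
Corteel and Welsh \cite{CW19}, who solved it for $(r,d)=(3,4)$. Corteel,
Dousse and Uncu \cite{CDU22} then settled $(r,d)=(3,5)$. Multisum formulas
for rank $3$ and general level were conjectured by Warnaar \cite{W23} and by
Kanade and Russell \cite{KR23}, and have been proved by Chern, Nguyen, Tran
and Wakhare \cite{CNTW26}. For arbitrary coprime $r$ and $d$, Huang, Lau and
Ono \cite{HLO26} obtained a multisum for the balanced profile.

These results leave three structural questions unanswered. What is the order
of the scalar equation that replaces \eqref{Eq_R}? Do the functions
$\GK_c(z,q)$ obey further relations, linear or not? And can the multiple sums
be rewritten in terms of ordinary basic hypergeometric series? We answer all
three when the rank and level are coprime. For a single profile the outcome
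is as follows. Throughout, $q$ is a fixed complex number with $0<\abs{q}<1$.

\begin{theorem}\label{Thm_intro}
Let $c$ be a profile of rank $r\geq2$ and level $d\geq2$ such that
$\gcd(r,d)=1$, and set
\begin{equation}\label{Eq_N}
N=N(r,d):=\binom{r-1}{m}\binom{d-1}{m},\qquad
m:=\Big\lfloor\frac{rd}{r+d}\Big\rfloor.
\end{equation}
Then $\GK_c(z,q)$ satisfies a homogeneous linear $q$-difference equation of
order $N$ over $\C(z)$, whereas the functions
\[
\frac{\partial^j}{\partial z^j}\,\GK_c(zq^k,q),\qquad 0\leq k<N,\quad j\geq0,
\]
are algebraically independent over $\C(z)$. If $\{r,d\}\neq\{2,3\}$, they are
even algebraically independent over the hypergeometric field $\mathbb{H}$
defined in Section~\ref{Sec_Main}.
\end{theorem}

For example, by \cite[Theorem 3.2]{CW19} the modulus-$7$ series
\[
A(z):=\sum_{n,k\geq0}\frac{z^nq^{n^2-nk+k^2}}{(q)_n}\qbin{2n}{k}
\]
is equal to $(zq)_{\infty}\GK_{(2,1,1)}(z,q)$. Hence $A$ solves an equation of
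order $6$, and no nonzero polynomial with coefficients in $\mathbb{H}$
vanishes at $A(z),\dots,A(zq^5)$. For $\mathrm{A}_2$ and moduli $8$, $10$ and
$11$ the orders are $8$, $15$ and $21$. For $\mathrm{A}_1$ and modulus $2k+1$
the order is $2k-2$, and $N(4,5)=18$, $N(5,6)=60$.

The closest earlier result in this direction that we know of is the general
theorem of Adamczewski, Dreyfus and Hardouin \cite{ADH21}. It implies that an
individual non-rational solution of a linear $q$-difference equation, such as
$\GK_c(z,q)$, satisfies no algebraic differential equation. Relations among
several functions depend on the Galois group, which has to be computed.

The paper is arranged as follows. Section~\ref{Sec_Main} states our results
in full. Sections~\ref{Sec_Cyl} and~\ref{Sec_Galois} collect what we need on
cylindric partitions and on $q$-difference Galois theory. In
Section~\ref{Sec_Hyper} we study one hypergeometric operator of order $r+d$
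and its $r$th exterior power. In Section~\ref{Sec_Proofs} we identify this
exterior power with the Corteel--Welsh system and prove the theorems.
Section~\ref{Sec_Open} discusses what remains open.

\section{Main results}\label{Sec_Main}

Until Section~\ref{Sec_Open}, $r,d\geq2$ are coprime and
\[
p:=r+d,\qquad Q:=q^p,\qquad \kappa:=\frac1p\binom{p}{r}.
\]
The rational Catalan number $\kappa$ counts the profiles of rank $r$ and
level $d$ up to rotation. We work in $\C((z))$, with the commuting operators
$\sigma f(z):=f(qz)$ and $\delta:=z\,\mathrm{d}/\mathrm{d}z$.

\subsection{Linear relations}
Let $\M=\M_{r,d}$ be the $\C(z)$-span of all $\GK_c(zq^k,q)$, where $k\in\Z$
and $c$ has rank $r$ and level $d$. Let $\GK_{c;n}(q)$ be the generating
function for the cylindric partitions of profile $c$ with entries at
most $n$.

\begin{theorem}\label{Thm_linear}
For every profile $c$ of rank $r$ and level $d$ the following hold.
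\begin{enumerate}
\item[(a)] The series $\GK_c(zq^k,q)$ for $0\leq k<N$ form a basis of $\M$.
\item[(b)] All $\C(z)$-linear relations among the series spanning $\M$ follow
from the cyclic symmetry and the shifts $z\mapsto zq^k$ of the Corteel--Welsh
equations \eqref{Eq_CW}.
\item[(c)] The least order of a homogeneous linear recurrence for
$n\mapsto\GK_{c;n}(q)$ with coefficients in $\C[q^n]$ is $\kappa$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm_group}
The Galois group of the $q$-difference module $\M$ is $\GL_N(\C)$.
\end{theorem}

\subsection{Algebraic and differential relations}
Call $f\in\C((z))$ \emph{hypergeometric} if $\Theta f\in\C[z^{\pm1}]$ for an
operator
\begin{equation}\label{Eq_Theta}
\Theta=P_0(\sigma_1)-z^kP_1(\sigma_1),
\end{equation}
where $k\geq1$, $P_0$ and $P_1$ are nonzero polynomials over $\C$, and
$\sigma_1f(z):=f(q_1z)$ for some root $q_1$ of $q$. This includes every series
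${}_a\phi_b$ with argument $\alpha z^k$, constant parameters, and base a
positive rational power of $q$. In particular it includes the products
$(\alpha z^k;q^l)_{\infty}$. Let $\mathbb{H}$ be the field generated over
$\C(z)$ by all hypergeometric series and their derivatives.

\begin{theorem}\label{Thm_independence}
Let $\mathcal{A}$ be a set of representatives of $\C^{\ast}/q^{\Z}$. For each
coprime pair $2\leq r<d$ choose a profile $c(r,d)$ of rank $r$ and level $d$.
Then the entire family
\[
\delta^j\GK_{c(r,d)}(\alpha zq^k,q),\qquad
\alpha\in\mathcal{A},\quad 0\leq k<N(r,d),\quad j\geq0,
\]
with $(r,d)$ ranging over all such pairs, is algebraically independent over
$\C(z)$. The subfamily with $(r,d)\neq(2,3)$ is algebraically independent
over $\mathbb{H}$.
\end{theorem}

The exception is necessary because $R(z)\in\mathbb{H}$. By level-rank duality,
Theorem~\ref{Thm_intro} is a special case of Theorems~\ref{Thm_linear}
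and~\ref{Thm_independence}. Together these also give a full presentation.

\begin{corollary}\label{Cor_complete}
Consider the series $\delta^j\GK_c(\alpha z,q)$, where $j\geq0$,
$\alpha\in\C^{\ast}$ and $c$ is any profile with coprime rank and level, both
at least $2$. The ideal of polynomial relations over $\C(z)$ among these
series is generated by cyclic symmetry, level-rank duality and the
Corteel--Welsh equations, together with their rescalings $z\mapsto\alpha z$
and their derivatives.
\end{corollary}

Indeed, by Theorem~\ref{Thm_linear} the listed relations express each series
linearly in terms of the family in Theorem~\ref{Thm_independence}.

\begin{remark}
The Galois-theoretic methods below have several sources. The use of slopes
and of Serre's theorem to compute groups of $q$-hypergeometric equations is
due to Roques \cite{Roques11}. Our treatment of derivatives is an elementary
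version of the approach in \cite{AS17,DHR21,HS08}. The idea of excluding
hypergeometric expressions by locating a simple factor of the Galois group
comes from the solution of Siegel's problem for $E$-functions by Fres\'an and
Jossen \cite{FJ21}. The main new ingredients are
Propositions~\ref{Prop_Phi} and~\ref{Prop_slopes}.
\end{remark}

\section{Cylindric partitions}\label{Sec_Cyl}

Let $c=(c_0,\dots,c_{r-1})$ be a sequence of nonnegative integers with sum
$d$. A cylindric partition of profile $c$ is a tuple
$\pi=(\pi^{(1)},\dots,\pi^{(r)})$ of partitions such that, for all $j\geq1$,
\[
\pi^{(i)}_j\geq\pi^{(i+1)}_{j+c_i}\quad(1\leq i<r)
\qquad\text{and}\qquad \pi^{(r)}_j\geq\pi^{(1)}_{j+c_0}.
\]
We write $\abs{\pi}$ for the sum of its entries and $\max(\pi)$ for the
largest one. The function $\GK_c(z,q)$ is unchanged by rotating $c$ (cyclic
symmetry). Transposition gives $\GK_c(z,q)=\GK_{c'}(z,q)$ for a profile $c'$
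of rank $d$ and level $r$ (level-rank duality). See \cite[Section~3]{W23} for
both facts.

It is convenient to work with
\[
F_c(z):=\frac{\GK_c(z,q)}{1-z}=\sum_{n\geq0}\GK_{c;n}(q)\,z^n.
\]
For $J\subseteq I_c:=\{i:c_i>0\}$, let $c(J)$ be obtained from $c$ by moving
one unit from $c_i$ to $c_{i+1}$ for each $i\in J$, with indices read modulo
$r$. The Corteel--Welsh equations \cite[Proposition 3.1]{CW19} then take the
form
\begin{equation}\label{Eq_CW}
zF_c(z)=\sum_{J\subseteq I_c}(-1)^{\abs{J}}F_{c(J)}\big(zq^{\abs{J}}\big).
\end{equation}

Put $\mu_j:=c_j+\dots+c_{r-1}$, so that $\mu_r=0$, and let $1/(q)_n:=0$ for
$n<0$. Letting the outer shape tend to infinity in the formula of Gessel and
Krattenthaler \cite[Theorem~2]{GK97} gives
\[
\GK_{c;n}(q)=\sum_{\substack{k\in\Z^r\\ k_1+\dots+k_r=0}}
\det_{1\leq i,j\leq r}\bigg(
\frac{q^{rp\binom{k_i}{2}+pik_i+(\mu_j-j)(rk_i+i-j)}}{(q)_{n+rk_i+i-j}}\bigg),
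\]
see also \cite[Section~3]{W23} and \cite[Section~2]{CNTW26}. We rewrite this
as follows. Let $\mathcal{B}$ be the set of $b\in\Z^r$ whose entries are
distinct modulo $r$ and sum to $\binom{r+1}{2}$. For $b\in\mathcal{B}$ let
$w$ be the permutation such that $b_j\equiv w(j)\pmod r$, and set
\[
\vartheta(b):=\sgn(w)\,Q^{\sum_j(b_j^2-j^2)/(2r)}.
\]
The exponent is an integer, and $\vartheta$ is antisymmetric in the $b_j$.
Expanding the determinant and writing $b_j=rk_{w(j)}+w(j)$ yields
\begin{equation}\label{Eq_GK}
\GK_{c;n}(q)=\sum_{b\in\mathcal{B}}\vartheta(b)
\prod_{j=1}^r\frac{q^{\nu_j(b_j-j)}}{(q)_{n+b_j-j}},
\qquad\nu_j:=\mu_j+r-j\geq0.
\end{equation}

\section{Connections to Galois theory}\label{Sec_Galois}

A \emph{module} is a finite-dimensional vector space over $\C(z)$ or $\C((z))$
with an additive bijection $\sigma$ such that
$\sigma(f(z)u)=f(qz)\sigma(u)$. Its matrix $A$ in a basis $e$ is defined by
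$\sigma e=Ae$.

\subsection{Slopes}
A module over $\C((z))$ is \emph{pure of slope} $\lambda\in\mathbb{Q}$ if it
carries a valuation $v$ with $v(fu)=\ord_z(f)+v(u)$ and
$v(\sigma u)=v(u)+\lambda$. We use the following standard facts
\cite{PR07,Sauloy04}, in which sign conventions vary.
\begin{enumerate}
\item[(S1)] Every module over $\C((z))$ is uniquely a direct sum of pure
modules of distinct slopes. Morphisms respect this decomposition, and slopes
add under tensor products.
\item[(S2)] A pure module of slope $\lambda$ and dimension $n$ has
$\ord_z\det A=n\lambda$. In particular $n\lambda\in\Z$, so that a pure module
of slope $\pm1/n$ and dimension $n$ is irreducible.
\item[(S3)] The slopes of the module defined by an operator
$\sum_ia_i(z)\sigma^i$ are the negatives of the slopes of the lower boundary
of the convex hull of the points $(i,\ord_za_i)$.
\end{enumerate}
The slopes of a module $V$ over $\C(z)$ at $0$ and at $\infty$ are those of
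$\C((z))\otimes V$ and $\C((1/z))\otimes V$, the latter with respect to
$\ord_{1/z}$. The multiplicity of a slope is the dimension of its pure
summand.

\subsection{Galois groups}
The modules over $\C((z))$ form a neutral Tannakian category over $\C$
\cite{PS97}. We fix a fibre functor $\omega$ and use it for modules $V$ over
$\C(z)$ as well. The Galois group $G=G(V)$ is an algebraic subgroup of
$\GL(\omega V)$, and $\omega$ is an equivalence between the tensor category
$\langle V\rangle$ generated by $V$ and the representations of $G$
\cite{DM82}. The group is reductive if $V$ is a sum of irreducible modules.
It contains the Galois group $\widehat{G}$ of $\C((z))\otimes V$. By (S1), the
operator $h$ that acts by $\lambda$ on the part of slope $\lambda$ at $0$ lies
in $\Lie\widehat{G}$ and commutes with $\widehat{G}$.

The next lemma is known (cf.\ \cite[Chapter 12]{PS97}). We include a proof.

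\begin{lemma}\label{Lem_components}
The map $\widehat{G}\to G/G^0$ is surjective.
\end{lemma}

\begin{proof}
Let $W\in\langle V\rangle$ correspond to the regular representation of
$G/G^0$. It suffices to show that $G$ and $\widehat{G}$ have the same
invariants in $\omega W$, that is, that every $\sigma$-fixed vector
$u\in\C((z))\otimes W$ lies in $W$. Evaluation at $u$ is a
$\sigma$-equivariant homomorphism $\Sym W^{\ast}\to\C((z))$, with image $E$
say. By the invariant theory of finite groups, $\Sym W^{\ast}$ is spanned by
products of $\sigma$-fixed elements with elements of bounded degree. Fixed
elements map to constants, so $E$ is a finite field extension of $\C(z)$. As
$E$ is $\sigma$-stable, its branch locus is stable under $z\mapsto qz$ and is
therefore contained in $\{0,\infty\}$. Thus $E=\C(z^{1/n})$, and $n=1$ because
$E\subseteq\C((z))$.
\end{proof}

\subsection{Exponents}
Let $V$ be a module over $\C(z)$ with matrix $A$, and let
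$\beta\in\C^{\ast}$. The \emph{exponents} of $V$ at $\beta$ are the orders of
the elementary divisors at $z=\beta$ of
\[
\Pi_n(z):=A(zq^{n-1})A(zq^{n-2})\cdots A(zq^{-n}),\qquad n\gg0.
\]
They do not depend on $n$ or the basis, and depend on $\beta$ only modulo
$q^{\Z}$. The exponents of a direct sum are those of its summands, and the
exponents of $\End V$ are the differences of those of $V$. Summed over all
$\beta\in\C^{\ast}/q^{\Z}$, the exponents give the number of zeros minus the
number of poles of $\det A$ in $\C^{\ast}$. By (S2) it follows that
\begin{equation}\label{Eq_Fuchs}
\text{(sum of all exponents)}+\text{(sum of all slopes at $0$ and $\infty$)}=0,
\end{equation}
with slopes counted according to multiplicity.

\begin{lemma}\label{Lem_exponents}
If $G(V)$ is reductive, there is a semisimple element $h_{\beta}\in\Lie G(V)$
whose eigenvalues on $\omega W$ are the exponents of $W$ at $\beta$, for every
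$W\in\langle V\rangle$.
\end{lemma}

\begin{proof}
Use the local coordinate $u=z/(\beta q^k)-1$ at the point $\beta q^k$. Then
$\sigma$ is a $\C((u))$-linear isomorphism between the completions of $W$ at
consecutive points. For $\abs{k}\gg0$ the $\C[[u]]$-span of a basis of $W$ in
the completion at $\beta q^k$ is independent of the basis, and $\sigma$
identifies consecutive spans. Taking $k\gg0$ and $k\ll0$ gives two fibre
functors on $\langle V\rangle$ over $\C[[u]]$. Both are isomorphic to
$\omega\otimes\C[[u]]$, since $G$-torsors over $\C[[u]]$ are trivial. The
isomorphism $\sigma^{2n}$ between them over $\C((u))$, which has matrix
$\Pi_n$, is thus an element of $G(\C((u)))$. By the Cartan decomposition it
lies in $G(\C[[u]])\,\chi(u)\,G(\C[[u]])$ for a cocharacter $\chi$. Let
$h_{\beta}$ be the derivative of $\chi$.
\end{proof}

\subsection{Prolongations}
Let $D_k:=\C[\eps]/(\eps^{k+1})$, and let $V^{[k]}$ be the base change of $V$
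along the $\sigma$-equivariant homomorphism $\C(z)\to\C(z)\otimes D_k$ given
by $f(z)\mapsto f(z\mathrm{e}^{\eps})$. We view $V^{[k]}$ as a module over
$\C(z)$ equipped with the endomorphism $\eps$. Then $\omega V^{[k]}$ is free
over $D_k$, the quotients $\eps^iV^{[k]}/\eps^{i+1}V^{[k]}$ are copies of $V$
for $0\leq i\leq k$, and $(\End V)^{[k]}$ is the commutant of $\eps$ in
$\End(V^{[k]})$. If $V\subseteq\C((z))$, there is a $\sigma$-equivariant
$\C(z)$-linear map
\begin{equation}\label{Eq_ev}
\ev:V^{[k]}\to\C((z)),\qquad
a\otimes f\mapsto[\eps^k]\,af(z\mathrm{e}^{\eps}),
\end{equation}
which sends $\eps^{k-j}\otimes f$ to $\delta^jf/j!$.

\begin{lemma}\label{Lem_split}
If the projection $V^{[1]}\to V$ splits, then all slopes of $V$ at $0$ vanish.
\end{lemma}

\begin{proof}
By (S1) the projection also splits for each pure summand of
$\C((z))\otimes V$. If $A$ is the matrix of such a summand, a splitting
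$e\mapsto(1+\eps B)e$ satisfies $\delta A+\sigma(B)A=AB$. Hence
$\delta(\det A)/\det A=\tr B-\sigma(\tr B)$. The constant term on the left is
$\ord_z\det A$ and that on the right is $0$. Now apply (S2).
\end{proof}

\section{Hypergeometric preliminaries}\label{Sec_Hyper}

\subsection{An operator of order $r+d$}
On $H:=\C[y^{\pm1}]$ define the $\C$-linear operator
\[
(tf)(y):=y^{-r}(y)_p\,f(Qy).
\]
It satisfies $ty=Qyt$, lowers the order in $y$ by exactly $r$ and raises the
degree by exactly $d$. Division with remainder by $(y)_p$ shows, by induction
on $n$, that the $t^iy^j$ with $0\leq i\leq n$ and $0\leq j<p$ form a basis of
the span of $y^{-nr},\dots,y^{nd+p-1}$. Hence $H$ is a free $\C[t]$-module of
rank $p$.

Put $x:=1/t$. Then $H_x:=\C(x)\otimes_{\C[t]}H$ is a module in the sense of
Section~\ref{Sec_Galois}, with $(z,q,\sigma)$ replaced by $(x,Q,y)$. The
operator $t$ is bijective on both $H':=\C((y))$ and $H'':=\C((1/y))$. This
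makes them vector spaces over $\C((x))$ of dimension $r$ and $d$. The
valuations $\ord_y/r$ and $-\deg_y/d$ show that they are pure of slope $1/r$
and $-1/d$. Since $H$ is dense in each, both are quotients of
$\C((x))\otimes H_x$. By (S1) and a comparison of dimensions,
\begin{equation}\label{Eq_H}
\C((x))\otimes H_x=H'\oplus H''.
\end{equation}

We need the following theorem of Serre \cite[\S4]{Serre67}. Let
$G\subseteq\GL(U'\oplus U'')$ be a connected reductive group over $\C$ that
acts irreducibly, where $\dim U'$ and $\dim U''$ are positive and coprime. If
$G$ contains all maps $\mathrm{id}_{U'}\oplus a\,\mathrm{id}_{U''}$ with
$a\in\C^{\ast}$, then $G=\GL(U'\oplus U'')$.

\begin{lemma}\label{Lem_wedge}
The module $\bigwedge^rH_x$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $U$ is a proper nonzero submodule of $H_x$. By (S1) and (S2) its
completion is $H'$ or $H''$, so the determinant of its matrix has order
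$\pm1$ at $x=0$. However, $U\cap H$ is a free $\C[t]$-module that spans $U$
and on which $y$ acts bijectively. In a basis of $U\cap H$ the determinant is
therefore a nonzero constant. This contradiction shows that $H_x$ is
irreducible.

Let $G=G(H_x)$. By Clifford's theorem, $\omega H_x$ is a direct sum of $n$
translates of one irreducible $G^0$-submodule. By Lemma~\ref{Lem_components}
the translating elements may be taken in $\widehat{G}$, so they commute with
$h$. The two eigenvalues of $h$ thus have the same multiplicities on all $n$
summands. Hence $n$ divides both $r$ and $d$, and $n=1$. Serre's theorem
applies to $\C^{\ast}G^0$ and shows that this group is $\GL_p$, whose $r$th
exterior power is irreducible.
\end{proof}

Now define
\[
M_{+}:=\textstyle\bigwedge^r_{\C[t]}H,\qquad
M:=\C[t^{\pm1}]\otimes_{\C[t]}M_{+},\qquad
Y(f_1\wedge\dots\wedge f_r):=yf_1\wedge\dots\wedge yf_r.
\]
The operator $Y$ is bijective on $M_{+}$ and on $M$, and $tY=QYt$.

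\begin{proposition}\label{Prop_simple}
The only subspaces of $M$ stable under $t^{\pm1}$ and $Y^{\pm1}$ are $0$
and $M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem_wedge} a nonzero stable subspace has full rank over
$\C[t^{\pm1}]$, so the quotient has finite dimension $n$ over $\C$. Taking
determinants in $tY=QYt$ on the quotient gives $Q^n=1$. Hence $n=0$.
\end{proof}

By \eqref{Eq_H},
\begin{equation}\label{Eq_Mj}
\C((x))\otimes_{\C[t]}M_{+}=\bigoplus_{j=0}^{\min\{r,d\}}M_j,\qquad
M_j:=\textstyle\bigwedge^{r-j}H'\otimes\bigwedge^jH''.
\end{equation}
Here $M_j$ has dimension $\binom rj\binom dj$ and, with respect to $Y$, is
pure of slope
\[
\lambda_j:=\frac{r-j}{r}-\frac jd=1-\frac{jp}{rd}.
\]
Since $\gcd(rd,p)=1$, we have $\lambda_j>0$ for $j\leq m$ and $\lambda_j<0$
for $j>m$. Also $1\leq m<\min\{r,d\}$.

\subsection{General hypergeometric operators}
Let $K_{\Theta}$ be the module over $\C(z)$ defined by the operator
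\eqref{Eq_Theta}, with $\sigma$ acting as the appropriate power of
$\sigma_1$. The convex hull of the support of $\Theta$ is a possibly
degenerate trapezium with horizontal sides at heights $0$ and $k$. Let
$e\in\{0,1,2\}$ be the number of its two lateral sides that are vertical.

\begin{lemma}\label{Lem_hyper}
Let $K$ be a composition factor of $K_{\Theta}$.
\begin{enumerate}
\item[(a)] The number of distinct nonzero slopes of $K$ at $0$ plus the number
at $\infty$ is at most $2-e$.
\item[(b)] If $e=0$, all exponents of $K$ vanish. If $e=1$, then at each
$\beta$ at most one exponent of $K$, counted with multiplicity, is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing from $\sigma_1$ to $\sigma$ rescales the slopes and leaves the
exponents at each $\beta$ unchanged. By (S3) a non-vertical lateral side
contributes one nonzero slope, either at $0$ or at $\infty$. This proves~(a).

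An extreme coefficient of $\Theta$ is a monomial in $z$ unless the
corresponding side is vertical. In that case it is $a-bz^k$, whose zeros are
simple and distinct modulo $q_1^{\Z}$. So for $e\leq1$ either the companion
matrix or its inverse has entries in $\C[z^{\pm1}]$, and its determinant has
at most $e$ zeros on each coset of $q_1^{\Z}$. The exponents of $K_{\Theta}$
at $\beta$ are then all of one sign, with sum of absolute value at most $e$.
In a basis adapted to a composition series $\Pi_n$ is block triangular, so the
same holds for $K$.
\end{proof}

\section{Proofs of the main results}\label{Sec_Proofs}

\subsection{Proof of Theorem~\ref{Thm_linear}}
For $f\in H$ let $\langle f\rangle_n$ be the coefficient of $y^n$ in
$f(y)/(y)_{\infty}\in\C((y))$, and define
\[
\Phi(f_1,\dots,f_r):=\sum_{n\in\Z}z^n\sum_{b\in\mathcal{B}}\vartheta(b)
\prod_{j=1}^r\langle f_j\rangle_{n+b_j}.
\]
The inner sum is finite and vanishes for $n\ll0$. Thus $\Phi$ is an
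alternating $\C$-multilinear map to $\C((z))$. For the balanced profile, a
related determinantal model of the series
$\sum_nQ^{\binom n2}\GK_{c;n}(q)z^n$ appears in \cite{HLO26}.

\begin{proposition}\label{Prop_Phi}
The map $\Phi$ induces an injection $M\to\C((z))$, under which $Y$ acts as $z$
and $t$ acts as $\gamma z^{-1}\sigma^p$, where $\gamma:=(-1)^{r-1}Q^r$. Its
image is stable under $\sigma^{\pm1}$ and contains every $F_c$.
\end{proposition}

\begin{proof}
Since $\langle yf\rangle_n=\langle f\rangle_{n-1}$, multiplying all $f_j$ by
$y$ multiplies $\Phi$ by $z$. Next,
\[
\frac{(tf)(y)}{(y)_{\infty}}=y^{-r}\frac{f(Qy)}{(Qy)_{\infty}},
\quad\text{so that}\quad
\langle tf\rangle_n=Q^{n+r}\langle f\rangle_{n+r}.
\]
The map $b\mapsto b':=(b_1+r-1,b_2-1,\dots,b_r-1)$ is a bijection of
$\mathcal{B}$. It composes $w$ with an $r$-cycle and increases $\sum_jb_j^2$
by $2r(b_1-1)$. Hence $\vartheta(b')=(-1)^{r-1}Q^{b_1-1}\vartheta(b)$, and
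\[
\vartheta(b)\,\langle tf_1\rangle_{n+b_1}\prod_{j=2}^r\langle f_j\rangle_{n+b_j}
=\gamma\,Q^{n+1}\vartheta(b')\prod_{j=1}^r\langle f_j\rangle_{n+1+b'_j}.
\]
Summation gives
$\Phi(tf_1,f_2,\dots,f_r)=\gamma z^{-1}\sigma^p\Phi(f_1,\dots,f_r)$. By
antisymmetry the same holds in every argument. Thus $\Phi$ factors through
$M_{+}$, and it extends to $M$ because $z^{-1}\sigma^p$ is invertible.

By Euler's expansion of $1/(yq^{\nu})_{\infty}$ we have
$\langle y^j(y)_{\nu}\rangle_n=q^{\nu(n-j)}/(q)_{n-j}$. So \eqref{Eq_GK} says
that
\[
\Phi\big(y(y)_{\nu_1},y^2(y)_{\nu_2},\dots,y^r(y)_{\nu_r}\big)
=F_c\big(zq^{\nu_1+\dots+\nu_r}\big).
\]
In particular $\Phi\neq0$, and $\Phi$ is injective by
Proposition~\ref{Prop_simple}.

Finally, replacing $f(y)$ by $(1-y)f(qy)$ multiplies $\langle f\rangle_n$ by
$q^n$. Doing so in all arguments replaces $\Phi$ by
$q^{\binom{r+1}2}\sigma^r\Phi$. The image is thus stable under $\sigma^r$ and
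$\sigma^{\pm p}$, and hence under $\sigma^{\pm1}$. It therefore contains
$F_c(z)$ itself.
\end{proof}

From now on we identify $M$ with its image. Any nonzero $\C(z)$-subspace of
$\C(z)M$ that is stable under $\sigma^{\pm1}$ meets $M$, and so contains $M$
by Proposition~\ref{Prop_simple}. Therefore
\begin{equation}\label{Eq_irr}
\M=\C(z)M\cong\C(z)\otimes_{\C[z]}M,
\text{ and $\M$ has no proper nonzero $\sigma^{\pm1}$-stable subspace.}
\end{equation}

For $0\leq j\leq\min\{r,d\}$ define
\[
w_j:=\frac{j}{rd-jp},\qquad
n_j:=\lambda_j\binom rj\binom dj
=\binom{r-1}{j}\binom{d-1}{j}-\binom{r-1}{j-1}\binom{d-1}{j-1}.
\]
By telescoping, $\sum_{j\leq m}n_j=N=-\sum_{j>m}n_j$. The next result is a
$q$-analogue of the stationary phase formula.

\begin{proposition}\label{Prop_slopes}
The space $\M$ has dimension $N$. Its slopes at $0$ are the $-w_j$ for
$j\leq m$, with multiplicity $n_j$. Its slopes at $\infty$ are the $w_j$ for
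$j>m$, with multiplicity $-n_j$. The sum of all its exponents is $\kappa$.
\end{proposition}

\begin{proof}
Choose valuations $v_j$ on the $M_j$ such that $Y$ raises $v_j$ by
$\lambda_j$. The sets $\{v_j\geq a\}$ are $\C[[x]]$-lattices, so
\begin{equation}\label{Eq_count}
\dim_{\C}\{v_j\geq a-T\}/\{v_j\geq a\}=T\binom rj\binom dj+O(1)
\quad\text{as $T\to\infty$}.
\end{equation}

We first bound the dimension from above. Let $u_1,\dots,u_k\in M$ be
independent over $\C[Y]$. After multiplying by a power of $t$ we may assume
that they lie in $M_{+}$. There is a constant $a$ such that, for all $n$, the
$kn$ independent vectors $Y^{-i}u_l$ with $0\leq i<n$ lie in $M_{+}\cap E_n$,
where
\[
E_n:=\bigoplus_j\big\{v_j\geq a-n\max\{\lambda_j,0\}\big\}.
\]
The space $M_{+}\cap E_0$ is finite-dimensional, as its elements have
coordinates of bounded degree in $t$. By \eqref{Eq_count},
$\dim_{\C}E_n/E_0=nN+O(1)$. Thus $kn\leq nN+O(1)$, and $\dim\M\leq N$.

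Now let $j\leq m$. As $M_j$ is complete and $\lambda_j>0$, it is a vector
space over $\C((z))$ with $z$ acting as $Y$, and $v_j/\lambda_j$ is a
valuation compatible with $\ord_z$. By \eqref{Eq_count} its dimension is
$n_j$. The operator $\sigma^p=\gamma^{-1}Yt$ raises $v_j$ by $\lambda_j-1$.
With respect to $\sigma^p$, therefore, $M_j$ is pure of slope
$1-1/\lambda_j=-pw_j$. Since $M$ is dense in \eqref{Eq_Mj}, the
$\sigma^p$-equivariant map
\[
\C((z))\otimes_{\C(z)}\M=\C((z))\otimes_{\C[z]}M\to M_j
\]
has dense image and is thus surjective. By (S1), $-w_j$ is a slope of $\M$ at
$0$ of multiplicity at least $n_j$. The $w_j$ are distinct and these $n_j$ sum
to $N$, so equality holds throughout.

For $j>m$ the same argument makes $M_j$ a vector space over $\C((1/z))$ of
dimension $-n_j$, on which $\sigma^p$ has slope
$(\lambda_j-1)/\abs{\lambda_j}=pw_j$. This gives the slopes at $\infty$. By
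\eqref{Eq_Fuchs} and the Chu--Vandermonde sum, the exponents add up to
\[
\sum_jn_jw_j=\frac{1}{rd}\sum_jj\binom rj\binom dj
=\frac1d\binom{p-1}{r}=\kappa.\qedhere
\]
\end{proof}

For $(r,d)=(2,3)$ the slopes at $0$ are $0$ and $-1$, in agreement with
\eqref{Eq_R}.

\begin{proof}[Proof of Theorem~\ref{Thm_linear}]
By \eqref{Eq_irr} and Proposition~\ref{Prop_slopes}, $\M$ is an irreducible
module of dimension $N$. Every nonzero vector is then cyclic, which
proves~(a).

Let $B$ be the $\C$-span of all $F_c(zq^k)$. It is a
$\C[\sigma^{\pm1}]$-module with $\kappa$ generators, of rank $\rho\leq\kappa$
say, and $zB\subseteq B$ by \eqref{Eq_CW}. By Proposition~\ref{Prop_simple},
$M$ is the increasing union of the modules $z^{-i}B$, each of rank $\rho$.
Hence $M$ has rank $\rho$ over $\C[\sigma]$ and rank $p\rho$ over
$\C[\sigma^p]$. On the other hand, $\sigma^p=\gamma^{-1}Yt$ is injective on
$M_{+}$ with image $tM_{+}$. A $\C[t]$-basis of $M_{+}$ is therefore
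independent over $\C[\sigma^p]$, as one sees by cancelling powers of
$\sigma^p$ from a relation and then reducing modulo $tM_{+}$. So
$p\rho\geq\binom pr$, and $\rho=\kappa$.

It follows that the $F_c(zq^k)$, with $c$ taken up to rotation, are linearly
independent over $\C$. Given a linear relation over $\C(z)$, clear
denominators and use the shifts of \eqref{Eq_CW} to eliminate all powers of
$z$. The result is a relation over $\C$, which must be trivial. This
proves~(b).

After multiplication by finitely many factors $q^n-q^i$, a recurrence of order
$k$ that holds for large $n$ holds for all $n\in\Z$. It is then the same as a
dependence among $F_c,zF_c,\dots,z^kF_c$ over $\C[\sigma]$. By
Proposition~\ref{Prop_simple} the $z^iF_c$ for $i\in\Z$ span the
$\kappa$-dimensional space $\C(\sigma)\otimes_{\C[\sigma]}M$, on which $z$ is
a semilinear bijection. The least such $k$ is thus $\kappa$, proving~(c).
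\end{proof}

\subsection{Proof of Theorem~\ref{Thm_group}}
Let $G=G(\M)$, which is reductive, and $\g=\Lie G$. Write
$V:=\omega\M=V_0\oplus\dots\oplus V_m$, where $h$ acts on $V_j$ as $-w_j$.
Then $\dim V_0=1$ and $\dim V_1=rd-p$.

The $G^0$-submodule generated by $V_0$ is stable under $\widehat{G}$, so it
equals $V$ by Lemma~\ref{Lem_components}. In a decomposition of $V$ into
irreducible $G^0$-modules each summand is $h$-stable, and so one of them
contains $V_0$. Hence $\g$ acts irreducibly.

The key observation is that the gaps
\begin{equation}\label{Eq_gaps}
w_{j+1}-w_j=\frac{rd}{(rd-jp)(rd-(j+1)p)},\qquad0\leq j<m,
\end{equation}
are strictly increasing. Let $\g_{\mu}$ be the $\mu$-eigenspace of
$\operatorname{ad}h$. By \eqref{Eq_gaps}, $\g_{\mu}=0$ for
$0<\abs{\mu}<w_1$, and
\[
\g_{-w_1}\subseteq\Hom(V_0,V_1),\qquad\g_{w_1}\subseteq\Hom(V_1,V_0),
\]
where maps are extended by zero to the other $V_j$. By the
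Poincar\'e--Birkhoff--Witt theorem, $V$ is generated from $V_0$ by the
$\g_{\mu}$ with $\mu<0$. So $V_1=\g_{-w_1}V_0$, and the first inclusion is an
equality. Since $\g$ is reductive, $\dim\g_{w_1}=\dim\g_{-w_1}$, and the
second inclusion is an equality too. Thus $\g\supseteq\slg(U)$ for
$U:=V_0\oplus V_1$.

If $m=1$ then $U=V$. Otherwise $\dim U\geq3$, and we put
$W:=V_2\oplus\dots\oplus V_m$. The trivial, standard, dual and adjoint
representations of $\slg(U)$ are then pairwise non-isomorphic. Therefore
\[
\g=\slg(U)\oplus(U^{\ast}\otimes W')\oplus(U\otimes W'')\oplus\mathfrak{z},
\]
where $W'\subseteq W$, $W''\subseteq W^{\ast}$ and $\mathfrak{z}$ centralises
$\slg(U)$. The subspace $U\oplus W'$ is $\g$-stable, so $W'=W$, and dually
$W''=W^{\ast}$. Hence $\g\supseteq\slg(V)$ in all cases. Finally
$\tr h\neq0$, so that $\g=\gl(V)$ and $G=\GL(V)$. \qed

\subsection{Proof of Theorem~\ref{Thm_independence}}
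We now assume $r<d$ and write
$\M_{r,d}(\alpha):=\{f(\alpha z):f\in\M_{r,d}\}$. This module has the same
dimension, slopes, sum of exponents and Galois group as $\M_{r,d}$.

Let $\M=\M_{r,d}(\alpha)$ and let $K$ be an irreducible module. The reductive
Lie algebra of $G(\M\oplus K)$ has a unique simple factor $\s\cong\slg_N$ that
acts nontrivially on $\omega\M$, and this factor is stable under
$G(\M\oplus K)$. We call $K$ \emph{linked} to $\M$ if $\s$ acts nontrivially
on $\omega K$. In that case two things follow.
\begin{enumerate}
\item[(L1)] The traceless part of $\End\M$ corresponds to $\s$, and is thus a
direct summand of $\End K$.
\item[(L2)] If $\omega K$ is the standard representation of $\s$ or its dual,
then $K\cong\M\otimes L$ or $K\cong\M^{\ast}\otimes L$ with $\dim L=1$. Here
$\omega L$ is the space of $\s$-intertwiners.
\end{enumerate}

\begin{lemma}\label{Lem_link1}
If $\M_{r',d'}(\alpha')$ is linked to $\M_{r,d}(\alpha)$, where $r<d$ and
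$r'<d'$, then $(r',d')=(r,d)$ and $\alpha'/\alpha\in q^{\Z}$.
\end{lemma}

\begin{proof}
Call the modules $\M'$ and $\M$. By Theorem~\ref{Thm_group}, $\s$ maps
isomorphically onto $\slg(\omega\M')$, so (L2) applies. Tensoring with $L$
translates the slopes at $0$, while dualising reverses their order. For
$m\geq2$ the increasing gaps \eqref{Eq_gaps} rule out the dual. For $m=1$ the
multiplicities $(1,N-1)$ rule it out unless $N=2$, and then
$\M^{\ast}\cong\M\otimes(\det\M)^{\ast}$. So we may assume that
$\M'\cong\M\otimes L$.

The total number $r+1$ of slopes at $0$ and $\infty$ determines $r$. The
multiplicity $n_1=(r-1)(d-1)-1$ then determines $d$. Next, the formal module
$\det\Hom(V_0,V_1)$, built from the first two pure summands at $0$, is
unaffected by $L$. It has dimension $1$ and slope $-n_1w_1=-1$. For
$\M_{r,d}(\alpha)$ its matrix is thus $b(\alpha z)^{-1}(1+O(z))$, with $b$
independent of $\alpha$. A change of basis multiplies the leading coefficient
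by a power of $q$, so $\alpha'/\alpha\in q^{\Z}$.
\end{proof}

\begin{lemma}\label{Lem_link2}
If $(r,d)\neq(2,3)$, no composition factor $K$ of a module $K_{\Theta}$ is
linked to $\M=\M_{r,d}(\alpha)$.
\end{lemma}

\begin{proof}
Suppose that $K$ is linked to $\M$. For a module $V$ let $\Delta(V)$ be the
number of distinct positive slopes of $\End V$ at $0$ plus the number at
$\infty$. By (L1), $\Delta(\M)\leq\Delta(K)$. By Lemma~\ref{Lem_hyper}(a),
$\Delta(K)$ is at most $3$, $1$ or $0$ when $e$ is $0$, $1$ or $2$
respectively.

A set of $a$ real numbers has at least $a-1$ positive differences, with
equality only for an arithmetic progression. The module $\M$ has $r+1$ slopes
in total, so $\Delta(\M)\geq r-1$. If $r\geq4$, at least three of the slopes
belong to the same point. They are not in arithmetic progression, because
$j\mapsto w_j$ is strictly convex for $j\leq m$ and strictly concave for
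$j>m$. Then $\Delta(\M)\geq4$, which is impossible. Hence $r\leq3$.

In the remaining cases $0<\kappa<N$. Indeed,
$(\kappa,N)=((d+1)/2,d-1)$ for $r=2$, where $d\geq5$. For $r=3$ the pair is
$(5,6)$ if $d=4$, $(7,8)$ if $d=5$, and
$\big((d+1)(d+2)/6,\binom{d-1}{2}\big)$ if $d\geq7$. So $N$ does not divide
the sum of the exponents of $\M$, and at some $\beta$ these exponents are not
all equal. By (L1), $K$ has a nonzero exponent at $\beta$. Now
Lemma~\ref{Lem_hyper}(b) gives $e\geq1$, and
$r-1\leq\Delta(\M)\leq\Delta(K)$ forces $r=2$ and $e=1$.

Apply Lemma~\ref{Lem_exponents} to $\M\oplus K$. By
Lemma~\ref{Lem_hyper}(b), $h_{\beta}$ has rank one on $\omega K$. It is not
scalar on $\omega\M$, so $\operatorname{ad}h_{\beta}$ has an eigenvector in
$\s$ with nonzero eigenvalue. This eigenvector is nilpotent and has rank one
on $\omega K$. Passing to the closure of its adjoint orbit, a root vector of
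$\s$ has rank one as well. Thus $\omega K$ has a single nontrivial irreducible
$\s$-summand, and this summand is minuscule, say $\bigwedge^i\C^N$. A root
vector has rank $\binom{N-2}{i-1}$ there, so $i\in\{1,N-1\}$. There is no
trivial summand since $K$ is irreducible. Hence (L2) applies.

It follows that $K$ has two slopes at $0$. By Lemma~\ref{Lem_hyper}(a) its
only slope at $\infty$ is $0$. But the slope of $\M$ at $\infty$ is
$w_2=-1/2$, and the slope of $L$ is an integer. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_independence}]
Let $\M_1,\dots,\M_l$ be the modules $\M_{r,d}(\alpha)$ for finitely many
distinct triples $(r,d,\alpha)$ with $\alpha\in\mathcal{A}$. Put
$N_i:=\dim\M_i$ and fix $k\geq1$. For the first assertion let $X:=0$. For the
second, exclude $(r,d)=(2,3)$ and let $X\subseteq\C((z))$ be the module
generated by $1$ and by finitely many hypergeometric series and their
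derivatives of order at most $k$. By \eqref{Eq_ev}, every composition factor
of $X$ is trivial or is a composition factor of some $K_{\Theta}$. Set
\[
Z:=\M_1^{[k]}\oplus\dots\oplus\M_l^{[k]},\qquad
G:=G(Z\oplus X),\qquad\g:=\Lie G.
\]

\emph{Step 1: $G$ contains $S:=\prod_i\SL_{N_i}(D_k)$, acting trivially on
$\omega X$.}
Choose a Levi subalgebra of $\g$. By Theorem~\ref{Thm_group} it has a simple
factor $\s_i$ that maps isomorphically onto $\slg(\omega\M_i)$. By
Lemmas~\ref{Lem_link1} and~\ref{Lem_link2} and complete reducibility, $\s_i$
acts as zero on $\omega X$ and on $\omega\M_j^{[k]}$ for $j\neq i$. Choosing an
$\s_i$-stable complement to the image of $\eps$, we identify
$\omega\M_i^{[k]}$ with $\C^{N_i}\otimes D_k$ and $\s_i$ with
$\slg_{N_i}\otimes1$.

The intersection of $\g$ with $\slg_{N_i}\otimes D_k$ is a subalgebra
containing $\s_i$. It therefore equals $\slg_{N_i}\otimes T$ for a unital
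subalgebra $T$ of $D_k$, and it contains $[\s_i,\g]$. Suppose that
$T\neq D_k$, so that $T\subseteq\C+\eps^2D_k$. Then the image of $\g$ in
$\gl_{N_i}\otimes D_1$ lies in $\gl_{N_i}\otimes1+\C\eps$. Its derived algebra
$\slg_{N_i}\otimes1$ is $G$-stable, and hence so is $\gl_{N_i}\otimes1$. This
splits $(\End\M_i)^{[1]}\to\End\M_i$. Since $\End\M_i$ has a nonzero slope at
$0$, that contradicts Lemma~\ref{Lem_split}. Thus $T=D_k$, as required.

\emph{Step 2: independence.}
Extend \eqref{Eq_ev} and the inclusion of $X$ to a homomorphism
$\ev:\Sym Z\otimes\Sym X\to\C((z))$. Its kernel is a union of modules. Let $U$
be one of them, and view its elements as polynomials in a basis of $Z$. Let
$U'\subseteq\Sym X$ be the module spanned by their coefficients. By
Theorem~\ref{Thm_linear}(a), it suffices to show that $\ev(U')=0$.

The $G$-stable space $\omega U$ consists of polynomial functions on
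$(\omega Z)^{\ast}\times(\omega X)^{\ast}$, and $\omega U'$ is the span of
their coefficients. Let $\Omega\subseteq(\omega Z)^{\ast}$ be the set of
linear forms that are nonzero on each $\eps^k\omega\M_i^{[k]}$. Its elements
are the tuples of unimodular vectors in free $D_k$-modules of ranks
$N_i\geq2$. So $\Omega$ is a single dense $S$-orbit. If $\omega U$ vanishes at
$(\varphi,\xi)$ with $\varphi\in\Omega$, then by Step~1 it vanishes on
$(\omega Z)^{\ast}\times\{\xi\}$, and so $\omega U'$ vanishes at $\xi$.
Consequently, for the product
\[
P:=U'\cdot\eps^k\M_1^{[k]}\cdots\eps^k\M_l^{[k]},
\]
the space $\omega P$ vanishes on the entire zero set of $\omega U$. By the
Nullstellensatz a power of $\omega P$ lies in the ideal generated by
$\omega U$. Hence a power of $P$ lies in the ideal generated by $U$, and
$\ev(P)=0$. Since $\ev(\eps^k\M_i^{[k]})=\M_i\neq0$ and $\C((z))$ is a field,
$\ev(U')=0$.
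\end{proof}

\section{Towards arbitrary rank and level}\label{Sec_Open}

We end with three things that our results do not cover.

First, coprimality cannot simply be dropped. For $r=d=2$ the equations
\eqref{Eq_CW} give $(1-z)(1-zq)F_{(1,1)}(z)=(1+zq)F_{(1,1)}(zq^2)$, so that
\[
\GK_{(1,1)}(z,q)=\frac{(-zq;q^2)_{\infty}}{(zq)_{\infty}}\in\mathbb{H}.
\]
In general, if $\ell=\gcd(r,d)>1$, then $t$ is a constant multiple of the
$\ell$th power of the corresponding operator for $(r/\ell,d/\ell)$, and the
proof of Lemma~\ref{Lem_wedge} breaks down. It would be interesting to
decompose the Corteel--Welsh system in this case, since summands of small
dimension would point to new identities.

Second, $\mathbb{H}$ is generated by series in which $z$ enters only through
the argument. We have not ruled out single sums in which $z$ also occurs
inside the $q$-shifted factorials.

Third, Corollary~\ref{Cor_complete} concerns identities in $z$. Further
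relations appear at special values, such as Ramanujan's
\[
R(1)^{11}R(q)-q^2R(1)R(q)^{11}=1+11qR(1)^6R(q)^6.
\]
By Theorem~\ref{Thm_intro} this is not the specialisation of any polynomial
relation between $R(z)$ and $R(zq)$. We do not know for which $z$ such
exceptional relations occur in higher rank.

\end{document}
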